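\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Ex{\mathbb{E}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Counting metastable states]{Exponential bounds for the number of metastable states of Thomson and Lennard-Jones systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prediction of Stillinger and Weber, and of Erber and Hockney for the Thomson problem, says that the number of stable arrangements of $N$ interacting particles grows exponentially in $N$. We prove the exponential upper bound at every fixed energy resolution, both for point charges on the sphere and for Lennard-Jones clusters. We also prove it for local minima of bounded vibrational entropy per particle, however shallow they are.
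\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The exponential multiplicity problem}
How many local minima does the energy
\[
E(x)=\sum_{1\le i<j\le N} v(|x_i-x_j|)
\]
have? Here $x_1,\dots,x_N$ are distinct points of a $d$-dimensional manifold $M\subset\R^3$, and $N\ge3$. Configurations are counted up to \emph{congruence}, that is, up to isometries of $M$ and relabelling. We consider two classical models.

\begin{itemize}
\item[(T)] $M$ is the sphere of radius $\sqrt N$ about the origin, $d=2$, and $v(r)=r^{-s}$ with $0<s<2$. The case $s=1$ is the \emph{Thomson problem}.
\item[(LJ)] $M=\R^3$, $d=3$, and $v(r)=r^{-12}-2r^{-6}$. Local minima are called \emph{Lennard-Jones clusters}. In this model we put $s=6$.
\end{itemize}
The radius in (T) only fixes the unit of energy, so that two neighbouring charges interact with energy of order one.

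Stillinger and Weber \cite{SW} predicted that the number of local minima of a large particle system is $e^{\alpha N+o(N)}$. Stillinger \cite{St} later supported this by lower and upper estimates at a physical level of rigour; for clusters, see \cite{WD}. Erber and Hockney \cite{EH} put forward the same law for the Thomson problem. There is extensive numerical evidence for it \cite{CGS,Am}, with $\alpha\approx0.12$ according to \cite{Am}.

The usual explanation is that a large system splits into nearly independent parts. This is hard to justify, because the neglected interactions are much stronger than the barriers between minima. The upper bounds that we know of come from B\'ezout's theorem. They are $N^{O(N)}$ for (LJ) and $2^{O(N^2)}$ for the Thomson problem, see Section~\ref{sec:comparison}.

\subsection{Counting basins}
A local minimum represents a metastable state only if it is protected by an energy barrier. Let $\delta>0$. We call a configuration $x$ \emph{$\delta$-deep} if $E\ge E(x)$ on the path component of $\{E<E(x)+\delta\}$ containing $x$. Thus one has to climb at least $\delta$ in order to get lower than $x$. In this case the component is called a \emph{$\delta$-basin}. Let $\beta_N(\delta)$ be the number of $\delta$-basins up to congruence.

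Every $\delta$-deep configuration is a local minimum. Conversely, a local minimum which is strict modulo rigid motions has a $\delta$-basin of its own once $\delta$ is small. Merging minima across low barriers is standard in the study of energy landscapes, where it is described by disconnectivity graphs \cite{BK} or by persistent homology in degree zero \cite{Mi}.

Throughout the paper, logarithms are to base $2$. The letter $C$ denotes positive constants which depend only on the model and may change from line to line.

\begin{theorem}\label{thm:basins}
In both models, for all $N\ge3$ and $0<\delta\le1$,
\[
\beta_N(\delta)\le\Big(C\log\frac2\delta\Big)^{dN}.
\]
\end{theorem}

The proof is given in Section~\ref{sec:basins}. The potentials are not truncated, and nothing is assumed about the energy, the separation or the nondegeneracy of the minima.

\begin{rmk}
The threshold $\delta$ refers to the total energy, not to the energy per particle. It may also depend on $N$. For instance, at resolution $\delta=\exp(-N^{o(1)})$ there are only $N^{o(N)}$ basins.
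\end{rmk}

\subsection{Shallow minima}
Our second result makes no reference to barriers. Call a local minimum $x$ \emph{nondegenerate} if the kernel of the Hessian $H(x)$ of $E$ consists of the infinitesimal rigid motions. Write $\det'H(x)$ for the product of the nonzero eigenvalues. In the harmonic approximation, $-\frac1{2N}\log\det'H(x)$ is the vibrational entropy per particle, up to normalization. Let $\nu_N(K)$ be the number of congruence classes of nondegenerate local minima with
\[
{\det}'H(x)\ge2^{-KN}.
\]

\begin{theorem}\label{thm:det}
In both models, $\nu_N(K)\le(CK)^{dN}$ for all $N\ge3$ and $K\ge1$.
\end{theorem}

We prove this in Section~\ref{sec:det}. Only the geometric mean of the eigenvalues is restricted. In particular, long-wave vibrations are allowed, and so is a bounded number of exponentially small eigenvalues.

\subsection{Discussion}
We do not prove an exponential bound for the number of \emph{all} local minima, and we do not consider lower bounds. Our theorems show that superexponential growth could only come from minima whose barriers tend to zero and whose vibrational entropy per particle is unbounded.

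The analytic estimates used below cannot rule such minima out. Let $T_D$ be the Chebyshev polynomial of degree $D\geq 2$, and consider $11^{-D}\sum_{k=1}^nT_D(u_k)$. Its second derivatives on the polydisc of radius $4$ are bounded independently of $D$ and $n$. Yet it has $\lfloor D/2\rfloor^n$ minima in $(-1,1)^n$, with barriers and Hessian eigenvalues at least $11^{-D}$. For such functions the dependence on $\delta$ and $K$ in our theorems is optimal.

\begin{question}
Is $\sup_{\delta>0}\beta_N(\delta)\le C^N$ in the models {\rm(T)} and {\rm(LJ)}?
\end{question}

\section*{Organization of the paper}
In Section~\ref{sec:cells} we cover all local minima by exponentially many cells, on each of which the energy has a controlled holomorphic extension. Theorems~\ref{thm:basins} and~\ref{thm:det} are proved in Sections~\ref{sec:basins} and~\ref{sec:det}, which are independent of each other. Earlier bounds and the origins of the methods are discussed in Section~\ref{sec:comparison}.

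\section{Geometry of local minima}\label{sec:cells}

\subsection{Counting close pairs}
We need to know that, on average, the particles of a local minimum are neither crowded nor far apart.

\begin{lemma}\label{lem:geometry}
Let $x$ be a local minimum of $E$.
\begin{itemize}
\item[(a)] For every $t>0$, at most $Ct^dN$ pairs $i\ne j$ satisfy $|x_i-x_j|\le t$.
\item[(b)] The particles can be labelled so that $\sum_{i<N}|x_{i+1}-x_i|\le CN$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof in the case {\rm(LJ)}]
Sums below run over ordered pairs $i\neq j$, and $r=|x_i-x_j|$. Stationarity under dilations gives $S:=\sum r^{-12}=\sum r^{-6}$.

Let $p(t)$ count the ordered pairs at distance at most $t$, including those with $i=j$. For $t\ge\tau$ we have $p(t)\le C(t/\tau)^3p(\tau)$. To see this, tile space by cubes of diameter $\tau$ and apply $2nn'\le n^2+n'^2$ to their occupation numbers. Summing over dyadic ranges of $r$, we get
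\[
\sum_{r>\tau}r^{-6}\le C\tau^{-6}p(\tau)\le C\tau^{-6}(N+\tau^{12}S).
\]
Also $\sum_{r\le\tau}r^{-6}\le\tau^6S$. Taking $\tau$ to be a small constant gives $S\le CN$. This proves (a) for $t\le1$. For $t>1$ use $p(t)\le Ct^3p(1)$.

The Laplacian of $v(|z|)$ equals $132|z|^{-14}-60|z|^{-8}$, which is negative for $|z|\ge2$. Join two particles if their distance is at most $2$. If this graph were disconnected, the energy would have negative Laplacian with respect to translations of one component. This is impossible at a local minimum. A depth-first traversal of a spanning tree now gives (b).
\end{proof}

\begin{proof}[Proof in the case {\rm(T)}]
For (b), cut the sphere into $O(\sqrt N)$ latitude bands of width at most one, and order the particles in each band by longitude.

For (a), rescale to the unit sphere. We test stability against a random area-preserving flow. Fix $\lambda>0$. Let $\xi\in\R^3$ be a centred Gaussian vector with covariance $2\lambda\,\mathrm{Id}$, and let $\theta$ be an independent uniform angle. The vector field
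\[
Y(p)=\sin(\xi\cdot p+\theta)\,\xi\times p
\]
rotates each circle $\{\xi\cdot p=\mathrm{const}\}$, so its flow preserves area. Let $Y$ act diagonally on functions of $(p,q)\in S^2\times S^2$, and put $y=|p-q|^2$. Then
\[
Yy=-2\big(\sin(\xi\cdot p+\theta)-\sin(\xi\cdot q+\theta)\big)\,\xi\cdot(p\times q).
\]
The square of the difference of sines has $\theta$-average $1-\cos(\xi\cdot(p-q))$. The variables $\xi\cdot(p-q)$ and $\xi\cdot(p\times q)$ are independent, and $|p\times q|^2=y-y^2/4$. Hence
\[
a(y):=\Ex(Yy)^2=2\lambda y(4-y)(1-e^{-\lambda y}).
\]
By rotation invariance, $\Ex\,Y^2y=b(y)$ for a continuous function $b$ on $[0,4]$. Thus $\Ex\,Y^2(f(y))=af''+bf'$. The flow preserves the product measure, under which $y$ is uniform on $[0,4]$. Therefore $\int_0^4(af''+bf')\,dy=0$ for every smooth $f$. Since $a(0)=a(4)=0$, this forces $b=a'$.

Put $\sigma=s/2\in(0,1)$ and $f(y)=y^{-\sigma}$. From now on, sums run over the values $y=|x_i-x_j|^2$ with $i\ne j$. The second derivative of the energy along every flow is nonnegative, so $\sum(af')'(y)\ge0$. With $g(t)=t^{-\sigma}(1-e^{-t})$ and $S=\sum y^{-\sigma}$, this gives
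\[
\sum(4-y)\lambda g'(\lambda y)\le\sum g(\lambda y)\le\lambda^{-\sigma}S.
\]
Thus $G(\lambda)=\sum(4-y)g(\lambda y)/y$ satisfies $G'(\lambda)\le\lambda^{-1-\sigma}S$. As $G(1)\le4S$, we obtain $G(\lambda)\le CS$ for $\lambda\ge1$. All terms of $G$ are nonnegative, and a term with $y\le1/\lambda$ is at least $\lambda^{1-\sigma}y^{-\sigma}$. Hence
\begin{equation}\label{eq:close}
\sum_{y\le1/\lambda}y^{-\sigma}\le C\lambda^{\sigma-1}S,\qquad\lambda\ge1.
\end{equation}
For a large constant $\lambda$ this gives $S\le S/2+\lambda^\sigma N^2$, so $S\le CN^2$. Now \eqref{eq:close} shows that at most $CN^2/\lambda$ pairs have $y\le1/\lambda$. The same is trivially true for $\lambda<1$. Taking $\lambda=N/t^2$ proves (a).
\end{proof}

Since $1<d<s+2$ in both models, part (a) and dyadic summation give
\begin{equation}\label{eq:sums}
\sum_{0<|x_i-x_j|\le1}|x_i-x_j|^{-1}+\sum_{|x_i-x_j|>1}|x_i-x_j|^{-s-2}\le CN.
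\end{equation}

\subsection{Cells}\label{subsec:cells}
Let $x$ be a local minimum, labelled as in Lemma~\ref{lem:geometry}(b). In the case (LJ) we always assume that one of the particles is at the origin. Put $\rho_i=\min(1,\min_{j\ne i}|x_i-x_j|)$. Let $\ell_i=2^{-k_i}$ be the power of two in $(\epsilon\rho_i/2,\epsilon\rho_i]$, where $\epsilon>0$ is a small absolute constant. By \eqref{eq:sums},
\begin{equation}\label{eq:ki}
\textstyle\sum_ik_i\le CN.
\end{equation}

Let $I=[-1,1]^d$. We define charts $\Phi_i:I\to M$ whose images contain the points $x_i$.
\begin{itemize}
\item In the case (LJ), let $a_i\in\ell_i\Z^3$ be nearest to $x_i$, and put $\Phi_i(t)=a_i+\ell_it$.
\item In the case (T), discard a coordinate of $x_i$ of largest modulus, and let $a_i\in\ell_i\Z^2$ be nearest to the remaining pair. The point $\Phi_i(t)$ has these two coordinates equal to $z=a_i+\ell_it$. Its discarded coordinate is $\pm\sqrt{N-z\cdot z}$, with the same sign as for $x_i$.
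\end{itemize}
We call the product $\Phi:I^N\to M^N$ of these charts a \emph{cell}.

\begin{lemma}\label{lem:cells}
There are at most $C^N$ cells.
\end{lemma}

\begin{proof}
There are at most $C^N$ integer sequences of length at most $3N$ and of $\ell^1$-norm at most $CN$. By Lemma~\ref{lem:geometry}(b), this applies to the integer part of $x_1$ followed by the increments of the integer parts of the $x_i$. By \eqref{eq:ki}, it also applies to $(k_i)$. Given these data, there are at most $C8^{k_i}$ choices for $\Phi_i$, and we use \eqref{eq:ki} again.
\end{proof}

It now suffices to count inside one cell. Fix a cell, together with one local minimum $c=(c_i)$ which gives rise to it. From now on $\rho_i$ refers to $c$, and $r_{ij}=|c_i-c_j|$. We regard $E$ as a function of $u\in I^N$.

Each $\Phi_i$ is holomorphic near the closed polydisc of radius $4$ in $\C^d$. On this polydisc
\[
|\Phi_i-c_i|\le\rho_i/8,\qquad|\partial\Phi_i|\le C\ell_i,\qquad|\partial^2\Phi_i|\le C\ell_i^2/\sqrt N,
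\]
provided $\epsilon$ is small. In particular, particles never collide in a cell. For real $p\ne0$, the function $V(z)=v(\sqrt{z\cdot z})$ is holomorphic near the complex ball $|z-p|\le|p|/4$. On that ball
\begin{equation}\label{eq:V}
|\partial^mV|\le C|p|^{-m}\big(|p|^{-s}+|p|^{-12}\big),\qquad m=1,2.
\end{equation}

Write $E(u)=\sum_{i<j}\phi_{ij}(u_i,u_j)$, where $\phi_{ij}(t,t')=V(\Phi_i(t)-\Phi_j(t'))$. We have $\ell_i,\ell_j\le\min(1,r_{ij})$. In the case (T) we also have $r_{ij}\le2\sqrt N$, while in the case (LJ) the charts are affine. So the chain rule bounds all second derivatives on the polydisc of radius $4$:
\begin{equation}\label{eq:w}
|\partial^2\phi_{ij}|\le w_{ij}:=
\begin{cases}Cr_{ij}^{-12},&r_{ij}\le1,\\ Cr_{ij}^{-s-2},&r_{ij}>1.\end{cases}
\end{equation}
Put $W_i=2+\sum_{j\ne i}w_{ij}$. By \eqref{eq:sums} and the subadditivity of $t\mapsto t^{1/12}$,
\begin{equation}\label{eq:W}
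\textstyle\sum_iW_i^{1/12}\le CN.
\end{equation}
For a set $A$ of particles, write $n_A=|A|$ and $W_A=\sum_{i\in A}W_i$. Its diameter means the diameter of $\{c_i\}_{i\in A}$.

\begin{lemma}\label{lem:weights}
Let $L\ge4$, and partition the particles into sets $A$ of diameter at most $2L$. If $0\le m_A\le n_A$ and $m=\sum m_A>0$, then
\[
\sum_Am_A\log W_A\le Cm\log(LN/m).
\]
\end{lemma}

\begin{proof}
We have $\sum W_A^{1/12}\le CN$ by \eqref{eq:W}, and $\sum m_A^2\le\sum n_A^2\le CL^dN$ by Lemma~\ref{lem:geometry}(a). Omit the sets with $m_A=0$. Concavity of the logarithm gives
\[
\sum m_A\log\frac{W_A^{1/12}}{m_A}\le m\log\frac{CN}m,\qquad
\sum m_A\log m_A\le m\log\frac{CL^dN}m.
\]
Add these two inequalities.
\end{proof}

\subsection{Taylor approximation}
Both proofs use the following form of the Cauchy estimates, whose constants do not depend on the dimension.

\begin{lemma}\label{lem:taylor}
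Let $f$ be holomorphic near the closed polydisc of radius $4$ in $\C^n$, with $|f|\le B$ on that polydisc. Then its Taylor polynomial at $0$ of total degree at most $D$ differs from $f$ by at most $4^{-D}B/3$ on the closed unit polydisc.
\end{lemma}

\begin{proof}
Let $z$ lie in the unit polydisc. Cauchy's inequality for $\zeta\mapsto f(\zeta z)$ bounds the homogeneous term of degree $k$ at $z$ by $4^{-k}B$. Sum over $k>D$.
\end{proof}

\section{Counting basins}\label{sec:basins}

We first describe the geometric picture. Group the particles into nested blocks. The smallest blocks have size of order $1/\delta$, and in each of them we replace the energy by a polynomial. For every block we also record, with high accuracy, the field that it creates outside itself. This takes only $O(N)$ bits in total. Given two deep minima with the same records, we transform one into the other block by block. Since both are deep, a completed block can neither lower nor noticeably raise the energy. Hence the errors do not accumulate, and the whole path stays in one basin.

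\subsection{Blocks and their fields}
Let $C_1\ge60$ be a large absolute constant, and put
\[
\eta=\delta/60,\qquad\eta_k=2^{-k}\eta,\qquad L_k=2^kC_1/\delta.
\]
Note that $\eta_k\ge1/L_k$. Let $h\ge0$ be the least integer with $L_h>2\operatorname{diam}c$. By Lemma~\ref{lem:geometry}(b), $L_k\le CN$ for $k<h$.

For $0\le k<h$, consider the nested tilings of $\R^3$ by half-open cubes with vertices in $\tau+L_k\Z^3$. Call a particle $i$ \emph{outer} at level $k$ if $c_i$ is within $L_k^{5/6}$ of the boundary of its cube, and \emph{inner} otherwise. Let $m_k$ be the number of outer particles. If $\tau$ is uniform in $[0,L_h)^3$, then $\Ex\,m_k\le6NL_k^{-1/6}$, and so $\Ex\sum_kL_k^{1/12}m_k\le CN$. We fix $\tau$ such that
\begin{equation}\label{eq:outer}
m_k\le CNL_k^{-1/12}\qquad\text{for all }k<h.
\end{equation}

A \emph{block} of level $k<h$ is a nonempty set $\{i:c_i\in Q\}$, where $Q$ is a cube of the $k$-th tiling. The only block of level $h$ is the set of all particles. A block of level $k$ has diameter at most $2L_k$. A block of level $k+1$ is a union of at most $8$ blocks of level $k$. By Lemma~\ref{lem:geometry}(b), there are at most $CN/L_k$ blocks of level $k<h$.

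Write $\osc=\sup-\inf$. For $u,u'\in I^N$, we compare the fields created by a block $A$ by means of
\[
\operatorname{dist}_A(u,u')=\sum_{j\notin A}\ \osc_{t\in I}\sum_{i\in A}\big(\phi_{ij}(u_i,t)-\phi_{ij}(u_i',t)\big).
\]

\begin{prop}\label{prop:fields}
The cube $I^N$ can be divided into at most $C^N$ classes with the following property. If $u$ and $u'$ are in the same class, then $\operatorname{dist}_A(u,u')\le\eta_k$ for every block $A$ of level $k<h$.
\end{prop}

\begin{proof}
We record finitely many functions of $u$, each to a prescribed accuracy. A class consists of the points with the same record. It suffices to use $CN$ bits. Fix a block $A$ of level $k<h$, and write $L=L_k$.

\emph{Outer particles.} By \eqref{eq:w}, a particle $i\in A$ contributes at most $CW_i|u_i-u_i'|$ to $\operatorname{dist}_A(u,u')$. For each outer $i\in A$, record $u_i$ to accuracy $1/(CLW_A)$. Then the outer particles together contribute at most $1/(2L)$.

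This takes $C\log(LW_A)$ bits per outer particle. By Lemma~\ref{lem:weights} and \eqref{eq:outer}, the total for level $k$ is at most $CNL^{-1/12}\log L$.

\emph{Inner particles.} Put $\gamma=L^{5/6}/1000$, and take $C_1$ so large that $\gamma\ge2$. Divide the cube of $A$ into at most $CL^{1/2}$ smaller cubes of side at most $\gamma$. Consider one of them, with centre $b$, whose set $B$ of inner particles is nonempty. Define the moments
\[
\mu_\alpha(u)=\sum_{i\in B}\Big(\frac{\Phi_i(u_i)-b}{\gamma}\Big)^\alpha,\qquad\alpha\in\Z_{\ge0}^3.
\]
The vectors in brackets lie in $[-1,1]^3$, so $|\mu_\alpha|\le n_A\le W_A$.

Choose $i_0\in B$, and let $j\notin A$ and $t\in I$. Since $i_0$ is inner, we have $|b-\Phi_j(t)|\ge r_{i_0j}/2\ge500\gamma$. By \eqref{eq:V}, the map
\[
z\mapsto\nabla V(b+\gamma z-\Phi_j(t))-\nabla V(b-\Phi_j(t))
\]
is holomorphic and bounded by $CLw_{i_0j}$ on the polydisc of radius $4$ in $\C^3$. Its Taylor coefficients are therefore at most $CLw_{i_0j}4^{-|\alpha|}$. The subtracted term does not depend on $u$, and $|\partial\Phi_j|\le C$. It follows that
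\[
\Big|\nabla_t\sum_{i\in B}\big(\phi_{ij}(u_i,t)-\phi_{ij}(u_i',t)\big)\Big|
\le CLw_{i_0j}\sum_\alpha4^{-|\alpha|}|\mu_\alpha(u)-\mu_\alpha(u')|.
\]
Summing over $j$ and $B$, we see that the inner particles contribute at most
\[
CLW_A\max_B\sum_\alpha4^{-|\alpha|}|\mu_\alpha(u)-\mu_\alpha(u')|.
\]
The terms with $|\alpha|>p$ in the last sum add up to at most $C2^{-p}W_A$. Take $p=\lceil C\log(LW_A)\rceil$, and record all moments with $|\alpha|\le p$ to accuracy $1/(CL^2W_A)$. The inner particles then contribute at most $1/(2L)$. Altogether $\operatorname{dist}_A(u,u')\le1/L\le\eta_k$.

The moments take at most $CL^{1/2}\log^4(LW_A)$ bits for the block $A$. There are at most $CN/L$ blocks of level $k$, and $\log^4W_A\le CW_A^{1/48}$. By H\"older's inequality and \eqref{eq:W},
\[
\sum_A\log^4(LW_A)\le\frac{CN}L\log^4L+C\Big(\frac NL\Big)^{3/4}N^{1/4}\le CNL^{-3/4}.
\]
So the whole record has at most
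\[
CN\sum_k\big(L_k^{-1/12}\log L_k+L_k^{-1/4}\big)\le CN
\]
bits.
\end{proof}

\subsection{The smallest blocks}
We write $u=(u_A,u_{A^c})$, where $A^c$ is the complement of $A$.

\begin{lemma}\label{lem:poly}
Let $A$ be a block of level $0$, and let $u^0\in I^N$. There are an integer $D_A\le C\log(W_A/\eta)$ and a real polynomial $P_A$ such that
\[
\osc_{t\in I^A}\big(E(t,u^0_{A^c})-P_A(t)\big)\le\eta
\]
and the restriction of $P_A$ to $I^A$ has at most $(D_A+1)^{dn_A}$ points of local minimum.
\end{lemma}

\begin{proof}
By \eqref{eq:w}, the function $\phi_{ij}$ differs from its affine Taylor polynomial by at most $Cw_{ij}$ on the polydisc of radius $4$. Apply Lemma~\ref{lem:taylor} to this difference for every pair that meets $A$. We obtain a polynomial of degree at most $D_A$, with $D_A\geq2$, which approximates $E(\cdot,u^0_{A^c})$ within $C4^{-D_A}W_A\le\eta/4$.

Add a small generic linear function. By Sard's theorem, the restriction of the resulting polynomial to each open face of $I^A$ has only nondegenerate critical points. These are isolated complex zeros of its gradient along the face. B\'ezout's theorem bounds the number of isolated zeros of $j$ polynomials in $j$ variables by the product of their degrees \cite{Fu}. So a face of dimension $j$ contains at most $(D_A-1)^j$ critical points. With $n=dn_A$, the number of local minima is thus at most
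\[
\sum_{j=0}^n\binom nj2^{n-j}(D_A-1)^j=(D_A+1)^n.\qedhere
\]
\end{proof}

Fix a class from Proposition~\ref{prop:fields}, a point $u^0$ in it, and the corresponding polynomials $P_A$. Let $u$ belong to this class. The compact semialgebraic set $\{t\in I^A:P_A(t)\le P_A(u_A)\}$ has finitely many components, and they are path connected. Choose a point $q_A(u)$ which minimizes $P_A$ on the component containing $u_A$. Then $q_A(u)$ is a local minimum of $P_A$ on $I^A$.

\subsection{Joining two deep minima}

\begin{prop}\label{prop:join}
Let $u,u'$ be $\delta$-deep points of the same class. If $q_A(u)=q_A(u')$ for all blocks $A$ of level $0$, then $u$ and $u'$ have the same $\delta$-basin.
\end{prop}

\begin{proof}
For a block $A$ and $t\in I^A$, put
\[
\Delta_A(t)=E(t,u_{A^c})-E(u),\qquad\Delta_A'(t)=E(t,u'_{A^c})-E(u').
\]
Let $\kappa_k=30\eta+14\sum_{l<k}\eta_l$, so that $\kappa_k\le58\eta<\delta$. We prove the following claim by induction on $k\le h$.

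\smallskip
\emph{For every block $A$ of level $k$, the points $u_A$ and $u_A'$ are joined in $I^A$ by a path on which $\Delta_A\le\kappa_k$, and also by a path on which $\Delta'_A\le\kappa_k$.}
\smallskip

By symmetry, at each step it is enough to construct the first path.

Let $k=0$. The set $A^c$ is a disjoint union of blocks, at most $7$ of each level $l<h$. By Proposition~\ref{prop:fields}, the function $t\mapsto E(t,u_{A^c})-E(t,u^0_{A^c})$ has oscillation at most $7\sum_l\eta_l\le14\eta$. Hence
\begin{equation}\label{eq:base}
|\Delta_A(t)-P_A(t)+P_A(u_A)|\le15\eta,\qquad t\in I^A,
\end{equation}
and the same holds for $u'$.

Put $q=q_A(u)=q_A(u')$. There is a path from $u'_A$ to $q$ on which $P_A\le P_A(u'_A)$. On this path $\Delta'_A\le15\eta<\delta$. Since $u'$ is $\delta$-deep, $\Delta'_A(q)\ge0$. Therefore
\[
P_A(u_A')\le P_A(q)+15\eta\le P_A(u_A)+15\eta.
\]
So we can go from $u_A$ through $q$ to $u'_A$ while keeping $P_A\le P_A(u_A)+15\eta$. By \eqref{eq:base}, we have $\Delta_A\le30\eta$ along this path.

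Now assume the claim for some $k<h$, and let $A$ be a block of level $k$. The function
\[
\psi(z)=E(u_A',z)-E(u_A,z),\qquad z\in I^{A^c},
\]
has oscillation at most $\operatorname{dist}_A(u,u')\le\eta_k$. Since $u$ and $u'$ are $\delta$-deep, the claim gives
\[
\psi(u_{A^c})=\Delta_A(u_A')\ge0,\qquad\psi(u'_{A^c})=-\Delta_A'(u_A)\le0.
\]
Thus $|\psi|\le\eta_k$ everywhere. In other words, replacing $u_A$ by $u_A'$ changes the energy by at most $\eta_k$, wherever in the cell the other particles are.

Let $\hat A$ be a block of level $k+1$. Move its sub-blocks of level $k$ one after another along the paths given by the claim. At any moment one sub-block is moving, and at most $7$ have been replaced. If these were returned to their initial positions, the energy would be at most $E(u)+\kappa_k$. Hence $\Delta_{\hat A}\le\kappa_k+7\eta_k\le\kappa_{k+1}$ along the path. This proves the claim.

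For $k=h$ we get a path from $u$ to $u'$ in $\{E<E(u)+\delta\}$. Thus $E(u')\ge E(u)$. By symmetry the two energies are equal, and so the basins coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basins}]
Every $\delta$-deep configuration is congruent to one lying in a cell. There are at most $C^N$ cells, and each has at most $C^N$ classes. By Proposition~\ref{prop:join} and Lemma~\ref{lem:poly}, the number of basins of $\delta$-deep points in one class is at most
\[
\prod_A(D_A+1)^{dn_A}\le\Big(\frac1N\sum_An_A(D_A+1)\Big)^{dN},
\]
where $A$ runs over the blocks of level $0$. Lemma~\ref{lem:weights} with $m_A=n_A$ bounds the average in brackets by $C\log(L_0/\eta)\le C\log(2/\delta)$.
\end{proof}

\section{Counting nondegenerate minima}\label{sec:det}

\subsection{Zeros with a large Jacobian}
We need a bound for the number of zeros of a holomorphic map that depends well on the dimension. The zeros will give rise to a diagonal matrix, and Taylor approximation will limit its rank.

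\begin{prop}\label{prop:zeros}
Let $F=(F_1,\dots,F_n)$ be holomorphic near the closed polydisc of radius $4$ in $\C^n$. Suppose that $\sum_k\sup|\partial_kF_j|\le\Lambda_j$ on that polydisc, where $\Lambda_j>0$, and put $\Lambda=\prod_j\Lambda_j$. Then, for every integer $m\ge0$, the closed unit polydisc contains at most $\binom{2n+m}n$ zeros of $F$ at which $|\det F'|\ge2^{-m}\Lambda$.
\end{prop}

\begin{proof}
Put
\[
J(z,y)=\int_0^1F'(y+t(z-y))\,dt,\qquad B(z,y)=\det J(z,y).
\]
Then $|B|\le\Lambda$ by Hadamard's inequality, and $B(y,y)=\det F'(y)$. Moreover, $J(z,y)(z-y)=F(z)-F(y)$. Hence $B(z,y)=0$ if $z$ and $y$ are distinct zeros of $F$.

Let $D=n+m$. Suppose that there are $\mu=\binom{n+D}n+1$ zeros $y_1,\dots,y_\mu$ of the stated kind. The matrix $(B(y_a,y_b))$ is diagonal, and its diagonal entries have modulus at least $2^{-m}\Lambda$.

Let $p_b$ be the Taylor polynomial of $B(\cdot,y_b)$ of degree at most $D$. By Lemma~\ref{lem:taylor} and the inequality $\mu\le2^{n+D}$, the matrices $(p_b(y_a))$ and $(B(y_a,y_b))$ differ in operator norm by at most
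\[
\mu4^{-D}\Lambda/3\le2^{-m}\Lambda/3.
\]
So $(p_b(y_a))$ is invertible. But the polynomials $p_b$ lie in a space of dimension $\mu-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
Let $x$ be a nondegenerate local minimum with $\det'H\ge2^{-KN}$, where $H=H(x)$. We first remove rigid motions by making a few coordinates vanish.

In the case (T), rotate one particle to $(0,0,\sqrt N)$. Then rotate about the third axis so that a particle farthest from this axis is at $(q,0,p)$ with $q>0$. We mark these three vanishing coordinates.

In the case (LJ), put one particle at the origin and a particle farthest from it at $(R,0,0)$. Unless the configuration is collinear, put a particle farthest from the first axis at $(p,q,0)$ with $q>0$. We mark these six vanishing coordinates, or five in the collinear case.

Let $\Sigma$ be the space of tangent vectors whose marked coordinates vanish. Let $\pi$ be the orthogonal projection onto $\Sigma^\perp$; it reads off the marked coordinates. Note that $\dim\Sigma^\perp=\dim\ker H$. We claim that
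\begin{equation}\label{eq:gauge}
|\xi|\le C\sqrt N\,|\pi\xi|,\qquad\xi\in\ker H.
\end{equation}
In the case (LJ) we have $\xi_i=a+\omega\times x_i$. The distinguished particles successively bound $|a|$, $(|\omega_2|+|\omega_3|)R$ and $|\omega_1|q$ by $C|\pi\xi|$, where $q=0$ in the collinear case. All particles are within $R$ of the origin and within $q$ of the first axis. Hence $|\xi_i|\le C|\pi\xi|$ for every $i$. In the case (T) we have $\xi_i=\omega\times x_i$. The two distinguished particles bound $(|\omega_1|+|\omega_2|)\sqrt N$ and $|\omega_3|q$ in the same way. This proves \eqref{eq:gauge}.

The orthogonal projections $\Sigma\to(\ker H)^\perp$ and $\ker H\to\Sigma^\perp$ have determinants of equal modulus, since these are complementary minors of an orthogonal matrix. By \eqref{eq:gauge}, the restriction of the form $H$ to $\Sigma$ therefore has determinant at least $(CN)^{-6}\det'H$ in an orthonormal basis.

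Now relabel $x$ and consider its cell. In the case (T) the marked coordinates are not discarded by the charts, because they vanish. So in both models they correspond to coordinates of $u\in I^N$, and these are equal to zero. Set them equal to zero, and let $F$ be the gradient of $E$ in the remaining $n\le dN$ variables. Then $x$ gives a zero of $F$ in the unit polydisc. The differential of $\Phi_i$ multiplies lengths by at least $\ell_i$. By \eqref{eq:ki}, at this zero
\[
|\det F'|\ge(CN)^{-6}\,{\det}'H\prod_i\ell_i^{2d}\ge2^{-(K+C)N}.
\]

By \eqref{eq:w}, we may take $\Lambda_j=6W_i$ for each coordinate $j$ of the particle $i$. Then $\Lambda\le C^N$ by \eqref{eq:W}. Proposition~\ref{prop:zeros} with $m=\lceil(K+C)N\rceil$ bounds the number of such zeros by
\[
\binom{2n+m}n\le\binom{2dN+m}{dN}\le(CK)^{dN}.
\]
There are at most $C^N$ cells and at most $CN^6$ choices of marked coordinates. The theorem follows. \qed

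\section{Comparison with other results}\label{sec:comparison}

\subsection{Earlier bounds}
In the model (LJ), clearing denominators turns $\nabla E=0$ into $3N$ polynomial equations of degree $O(N)$. The theorems of B\'ezout and Milnor \cite{Mil} then give $N^{O(N)}$ components of the critical set. For the Thomson problem one also adjoins the $\binom N2$ distances as variables, which leads to $2^{O(N^2)}$. These bounds need no threshold, but they stay superexponential after division by $N!$.

A direct covering argument at fixed $\delta$ locates each particle up to a negative power of $N$, and so again gives $N^{O(N)}$. In the opposite direction, Cl\'ement and Steinerberger \cite{CS} obtain lower bounds of the form $\exp(c\sqrt N)$ for the number of critical points of Riesz energies on the two-dimensional torus.

\subsection{Related methods}
Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPSS} bound the number of persistent features of an analytic map by powers of $\log(1/\delta)$. They do so by combining Taylor approximation with B\'ezout's theorem, and Lemma~\ref{lem:poly} uses their method inside one block. Applied to a whole cell, it would give $(C\log(N/\delta))^{dN}$. Propositions~\ref{prop:fields} and~\ref{prop:join} remove $N$ from the logarithm.

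Recording the boundaries of blocks and exchanging their interiors is the argument by which Bravyi, Poulin and Terhal \cite[Appendix A]{BPT} bound the size of codes with local constraints. Describing a distant field by finitely many moments is the principle of the fast multipole method \cite{GR}. For continuum interaction energies, lower bounds on the dimension of local minimizers, in the spirit of Lemma~\ref{lem:geometry}(a), appear in \cite{BCLR}.

The kernel $B$ in Proposition~\ref{prop:zeros} is the classical B\'ezoutian, see \cite{SS}. In a fixed dimension, zeros of entire maps with a lower bound on the Jacobian were counted by Li and Taylor \cite{LT}. For Theorem~\ref{thm:det} it is essential that the bound be only exponential in $n$ when $m=O(n)$.

\end{document}
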